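\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Wc}{\mathcal{W}_{c}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wkto}{\overset{*}{\rightharpoonup}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Disl}{\mathrm{Disl}}
\newcommand{\Surf}{\mathrm{Surf}}
\newcommand{\Slip}{\mathrm{Slip}}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\curl}{curl}
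\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\symfr}{sym\,fr}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Rate of Homogenisation for Dislocation Flow]{The Rate of Homogenisation for Dislocation-Driven Elasto-Plastic Evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error made when dislocation lines of weight $1/n$ are replaced by dislocation fields in the small-strain Small-Distortion Geometric Model. Every discrete energetic solution is itself a field energetic solution up to a stability error of order $\sqrt{\log n/n}$ if the specimen is of class $C^{1,\alpha}$, and of order $n^{-1/2+o(1)}$ if it is of class $C^{1}$. An example shows that the exponent $1/2$ is optimal. In particular, the homogenisation theorem of Bonicatto, Rindler and Turnbull holds along every sequence of weights tending to zero. We also recover each field solution at every weight, with algebraic error bounds that are uniform in time. The main tool is a rounding theorem for normal $1$-cycles which preserves the anisotropic mass exactly.
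\end{abstract}

\maketitle

\section{Introduction}

A metal specimen contains far too many dislocation lines to follow them one by one, so continuum theories of plasticity work with densities instead. The Small-Distortion Geometric Model of Rindler~\cite{R}, which builds on~\cite{HR}, contains both levels of description. Dislocations are integral $1$-currents of weight $1/n$ in its $n$-discrete version, and normal $1$-currents in its field version. In both versions the evolution is rate-independent and is governed by a global stability condition and an energy balance (see~\cite{MR}).

For small strains, Bonicatto, Rindler and Turnbull~\cite[Theorem 6.2]{BRT} proved that limits of $n(j)$-discrete energetic solutions are field energetic solutions, provided that every positive integer divides infinitely many $n(j)$. They also recovered field solutions from approximate discrete ones, along a sequence of weights produced by the proof~\cite[Theorem 6.4]{BRT}. Both theorems rest on the strict approximation results of~\cite{BRT2}, in which the denominators are not controlled. They therefore give no information at a fixed value of $n$, and the first does not cover a sequence such as $n(j)=2^{j}$.

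In this article we compare the two models at fixed $n$. Set $\eps_{n}:=\sqrt{\log n/n}$. Our results are as follows, stated here for a boundary of class $C^{1,\alpha}$. For the $C^{1}$ boundaries of~\cite{BRT}, they hold with an arbitrarily small loss in the exponents.

\begin{itemize}
\item \textit{Quantitative Homogenisation (Theorem~\ref{tm:Rate}):} Every $n$-discrete energetic solution satisfies the field stability condition up to an error $C\eps_{n}$, and all the other field conditions exactly. The constant depends on the material data and the loading, but not on the solution.
\item \textit{Homogenisation along Arbitrary Weights (Corollary~\ref{cr:Limit}):} The divisibility hypothesis of~\cite{BRT} can be dropped.
\item \textit{Optimality of the Exponent (Theorem~\ref{tm:Sharp}):} For a fixed choice of data and every large $n$, some exact $n$-discrete solution violates field stability by at least $cn^{-1/2}$.
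\item \textit{Quantitative Recovery (Theorem~\ref{tm:Recovery}):} For every $n$, each field solution lies within $C\eps_{n}^{1/2}$ of an approximate $n$-discrete solution whose errors are at most $C\eps_{n}^{1/2}$, uniformly in time.
\end{itemize}

The homogenisation exponent is thus exactly $1/2$. We have not been able to decide whether the factor $\sqrt{\log n}$ is necessary, and we do not claim that the recovery rate is optimal.

The geometric core is Proposition~\ref{pp:Round}: a normal $1$-cycle of mass $m$ is within filling distance $C\sqrt{m\log m}$ of an integral cycle of the same anisotropic mass. To prove it, we straighten the cycle by a penalised minimisation, cut it into arcs along a grid, and round the weights of the arcs at random. The grid size is tied to the penalisation parameter in such a way that the length gained by straightening pays for reconnecting the loose ends.

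Qualitative approximations by curves go back to~\cite{FF,Sm}; see also~\cite{CHKOP} for smooth fields. Independent sampling of Smirnov's curves is used in~\cite{GHS}, and shortcutting curves to obtain a Morrey bound appears in~\cite{HS,CGHS}. Our estimate for the loose ends is a version of the upper bound in the matching theorem of~\cite{AKT}, proved by a linear construction in the spirit of~\cite{AST}. Slip surfaces are rounded by the level-set argument of Hardt and Pitts~\cite{HP}. The example is built on a three-marginal transport problem in which a fractional plan beats all integer plans, a phenomenon known for other costs from~\cite{Fr,EP}.

\section{General Assumptions}

We work under the hypotheses of~\cite[Section 2]{BRT}:

\begin{enumerate}
\item[\textbf{A1.}] \textbf{Geometry.} The specimen $\Omega\subset\R^{3}$ is a bounded contractible domain of class $C^{1}$, we write $K:=\overline{\Omega}$, and time runs through $[0,\tau]$. The set of Burgers vectors $\mathcal{B}=-\mathcal{B}\subset\R^{3}\setminus\{0\}$ is finite. To eliminate rigid motions we fix a non-empty open $H\subset\Omega$, a vector $h_{0}\in\R^{3}$, and a non-zero $\chi\in C_{c}^{\infty}(\Omega;[0,1])$.
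\item[\textbf{A2.}] \textbf{Energetics.} The tensor $\mathbb{E}$ is a symmetric linear map on $\R^{3\times3}$ which vanishes on skew matrices and is positive definite on symmetric ones. For $b\in\mathcal{B}$, $\psi^{b}=\psi^{-b}$ is a norm on vectors and $\phi^{b}=\phi^{-b}$ is a norm on $2$-vectors. The loading is $f\in C^{1}([0,\tau];L^{\infty}(\Omega;\R^{3}))$. The hardening function $h\colon[0,\infty)\to[0,\infty)$ is continuous and increasing, and $h(s)\geq C^{-1}s^{\kappa}-C$ for some $\kappa>1$.
\end{enumerate}

We also fix an exponent
\begin{equation}\label{Gamma}
\gamma\in(0,1),\qquad\text{with $\gamma=1$ allowed if $\partial\Omega\in C^{1,\alpha}$ for some $\alpha>0$.}
\end{equation}
Constants $C$ depend only on these data, and constants $C_{A}$ depend in addition on a bound $A$. The compatible-load condition A3 of~\cite{BRT} is not needed.

\section{Dislocations and Slip Surfaces}

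\subsection{Systems of Currents}
We refer to~\cite{Fed} for the theory of currents. All currents have compact support, and $\M_{\psi}(T):=\int\psi(\vec{T})\dd\Vert T\Vert$ for a norm $\psi$.

A \textbf{system} is a family $\bs T=(T^{b})_{b\in\mathcal{B}}$ of normal currents with $T^{-b}=-T^{b}$. Operations on systems act componentwise, and norms are summed over components. A system is \textbf{$n$-discrete} if every $nT^{b}$ is integral. We call every system $\infty$-discrete, so that $n=\infty$ refers to the field model. Let $\Disl_{n}$ be the set of $n$-discrete systems of $1$-cycles in $K$, and $\Surf_{n}$ the set of $n$-discrete systems of $2$-currents in $K$. For such systems, put
\[
\Wc(\bs T):=\frac12\sum_{b}\M_{\psi^{b}}(T^{b}),\qquad
\Dc(\bs P):=\frac12\sum_{b}\M_{\phi^{b}}(P^{b}).
\]

A \textbf{slip trajectory system} on $[0,\tau]$ is a system $\bs S$ of $2$-currents in $[0,\tau]\times K$ whose boundary has the form $\delta_{\tau}\times\partial^{+}\bs S-\delta_{0}\times\partial^{-}\bs S$. With $\pb(t,x):=x$, we write $\bs S(t)$ for its projected time slices and set
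\[
\Diss(\bs S;I):=\frac12\sum_{b}\int_{I\times K}\phi^{b}(\pb\vec{S}^{b})\dd\Vert S^{b}\Vert .
\]
We omit $I$ if it is the whole interval, and abbreviate $\bs S\res(I\times K)$ to $\bs S\res I$. By Jensen's inequality,
\begin{equation}\label{Jensen}
\Dc(\pb_{*}(\bs S\res I))\leq\Diss(\bs S;I).
\end{equation}
The set $\Slip_{n}(\bs T)$ consists of the $n$-discrete slip trajectory systems on $[0,1]$ with $\partial^{-}\bs S=\bs T$ which have no mass at times $0$ and $1$, essentially bounded $\Wc(\bs S(t))$, and Lipschitz $t\mapsto\Diss(\bs S;(0,t))$.

We use two qualitative approximation results, namely \cite[Propositions 3.16 and 3.18]{BRT}:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every normal $1$-cycle $T$ in $K$ is a weak$^{*}$ limit of rational multiples $T_{j}$ of integral cycles in $K$ with $\M_{\psi}(T_{j})\to\M_{\psi}(T)$.
\item\label{F2} If $n\leq\infty$ and $\bs S$ is an $n$-discrete slip trajectory system on $[0,1]$, then there are $\bs S_{j}\in\Slip_{n}(\partial^{-}\bs S)$ with $\partial^{+}\bs S_{j}=\partial^{+}\bs S$, $\bs S_{j}\wkto\bs S$ and $\Diss(\bs S_{j})\to\Diss(\bs S)$.
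\end{enumerate}

By \cite[Lemma 3.13]{BRT} there is a Lipschitz homotopy $F\colon[0,1]\times K\to K$ from the identity to a constant. Let $\varrho_{0}$ be a Lipschitz retraction of $\{\dist(\cdot,K)\leq2d\}$ onto $K$, for some small $d>0$. Then
\[
\varrho(x):=F\bigl(\min\{1,\dist(x,K)/d\},\varrho_{0}(x)\bigr),
\]
extended by a constant, is a Lipschitz retraction of $\R^{3}$ onto $K$.

For a $1$-cycle $Y$, let $\Fill(Y)$ be the infimum of $\M(P)$ over all normal $2$-currents $P$ in $\R^{3}$ with $\partial P=Y$. This norm is weak$^{*}$ continuous on cycles in $K$ of bounded mass, and the cone construction gives $\Fill(Y)\leq\diam(\supp Y)\M(Y)$. Applying $\varrho$, we see that a cycle $Y$ in $K$ has a filling in $K$ of mass at most $C\Fill(Y)$. If $Y$ is integral, it also has an integral filling in $K$ of mass at most $C\M(Y)$. In the same way, every normal $2$-cycle in $K$ equals $\partial\theta$ for some $\theta\in\BV(\R^{3})$ supported in $K$. Here we identify functions with $3$-currents.

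\subsection{Random Sums of Arcs}
In this subsection, $(\xi_{j})_{j}$ is a finite family of independent random variables on a finite probability space, with
\begin{equation}\label{Xi}
\Ex\,\xi_{j}=0,\qquad\Ex\,\xi_{j}^{2}\leq w_{j},\qquad\Ex\,|\xi_{j}|\leq2w_{j}.
\end{equation}
We write $w:=\sum_{j}w_{j}$ and $\Phi(w):=\sqrt{w\log(2+w)}$.

\begin{lemma}\label{lm:WeakL2}
Let $\mu$ be a measure of total mass at most $A$. Let $g_{j}$ be vector-valued functions with $\mu(|g_{j}|>t)\leq At^{-2}$ for all $t>0$. Then $\Ex\Vert\sum_{j}\xi_{j}g_{j}\Vert_{L^{1}(\mu)}\leq C_{A}\Phi(w)$.
\end{lemma}

\begin{proof}
Put $\lambda:=\sqrt{2+w}$. The hypothesis gives
\[
\int_{\{|g_{j}|\leq\lambda\}}|g_{j}|^{2}\dd\mu\leq C_{A}\log(2+w),\qquad
\int_{\{|g_{j}|>\lambda\}}|g_{j}|\dd\mu\leq\frac{C_{A}}{\lambda}.
\]
By independence and the Cauchy--Schwarz inequality, the truncated functions contribute at most $C_{A}\Phi(w)$. By the triangle inequality, the remainders contribute at most $C_{A}w/\lambda\leq C_{A}\sqrt{w}$.
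\end{proof}

\begin{lemma}\label{lm:Cube}
Let $\square$ be a closed cube of side $\ell$. Let $\sigma_{j}$ be oriented Lipschitz arcs in $\square$ with endpoints on $\partial\square$, and suppose that $\Vert\sigma_{j}\Vert(B_{\rho})\leq A\rho$ for every ball $B_{\rho}$ of radius $\rho$. Then $\sum_{j}\xi_{j}\sigma_{j}=R+\partial Y$ for random normal currents $R,Y$ in $\square$ with
\[
\Ex\bigl(\ell\,\M(R)+\M(Y)\bigr)\leq C_{A}\ell^{2}\Phi(w).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Let $o$ be the centre of $\square$. For $y\in\partial\square$, choose a face $F\ni y$ and set
\[
G_{y}:=\int_{F}[\![o,z]\!]\dd\mathcal{H}^{2}(z)+\int_{F}[\![z,y]\!]\dd\mathcal{H}^{2}(z),\qquad\text{so that}\quad\partial G_{y}=\delta_{y}-\delta_{o}.
\]
The first integral is one of six fixed currents, none of which charges $\partial\square$. The substitution $x=y+t(z-y)$ shows that the second has a density with respect to $\mathcal{H}^{2}\res F$ bounded by
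\[
C\int_{|x-y|/\sqrt3}^{1}t^{-2}\dd t\leq C|x-y|^{-1}.
\]
Let $\mu$ be the sum of $\mathcal{H}^{2}\res\partial\square$ and the mass measures of the six fixed currents. Then the densities of the $G_{y}$ with respect to $\mu$ obey a uniform weak-$L^{2}$ bound. If $\sigma_{j}$ runs from $x_{j}$ to $y_{j}$, put $R:=\sum_{j}\xi_{j}(G_{y_{j}}-G_{x_{j}})$. Lemma~\ref{lm:WeakL2} gives $\Ex\,\M(R)\leq C\Phi(w)$, and $\sum_{j}\xi_{j}\sigma_{j}-R$ is a cycle.

For a normal $1$-current $U$ in $\square$, let $\mathcal{C}U$ be the average over $z\in\square$ of the cones over $U$ with vertex $z$. Then $\M(\mathcal{C}U)\leq C\M(U)$, and $\partial\mathcal{C}U=U$ if $U$ is a cycle. The same substitution, now in three dimensions, shows that $\mathcal{C}U$ has a Lebesgue density bounded by $C\int|x-y|^{-2}\dd\Vert U\Vert(y)$. For $U=\sigma_{j}$, summation over dyadic annuli bounds this by $C_{A}/\dist(x,\sigma_{j})$. Since $\sigma_{j}$ is connected and has length at most $C_{A}$, its $t$-neighbourhood in $\square$ has volume at most $C_{A}t^{2}$. Hence Lemma~\ref{lm:WeakL2} applies to the densities of the $\mathcal{C}\sigma_{j}$, and
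\[
Y:=\sum_{j}\xi_{j}\,\mathcal{C}\sigma_{j}-\mathcal{C}R
\]
has the required properties.
\end{proof}

\subsection{Rounding of Dislocations}

\begin{proposition}\label{pp:Round}
Let $\psi$ be a norm on $\R^{3}$ and let $m\geq2$. For every normal $1$-cycle $T$ in $K$ with $\M_{\psi}(T)\leq m$, there is an integral $1$-cycle $Z$ in $K$ with
\[
\M_{\psi}(Z)=\M_{\psi}(T),\qquad\Fill(Z-T)\leq C\sqrt{m\log m},
\]
where $C$ depends only on $K$ and $\psi$.
\end{proposition}

\begin{proof}
Put $B:=\sqrt{m\log m}\geq1$.

\smallskip\noindent\textit{Step 1: Reductions.}
It suffices to achieve $\M_{\psi}(Z)\leq\M_{\psi}(T)$. Indeed, a deficit can be made up exactly by adding $k$ small congruent circles in $\Omega$, translated so that they overlap neither $Z$ nor each other in sets of positive length. Their total filling area is $O(1/k)$. By~\ref{F1}, after multiplying the approximants by rational numbers close to $1$, we may then assume that $NT$ is integral for some $N\in\N$.

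Fix $a\geq1$, to be chosen at the end; the constants below do not depend on $a$. We may assume that $\Fill(T)>aB$, since otherwise $Z=0$ will do.

\smallskip\noindent\textit{Step 2: Straightening.}
For $\Lambda>0$, let $T_{\Lambda}$ minimise
\[
S\mapsto\M_{\psi}(S)+\Lambda\Fill(S-T)
\]
among cycles $S$ in $K$ with $NS$ integral. A minimiser exists by the Federer--Fleming compactness theorem, and
\begin{equation}\label{Gain}
\M_{\psi}(T_{\Lambda})+\Lambda\Fill(T_{\Lambda}-T)\leq\M_{\psi}(T)\leq m.
\end{equation}
Choose $\Lambda_{0}>0$ such that $\Lambda_{0}\Fill(S)\leq\frac12\M_{\psi}(S)$ for all cycles $S$ in $K$. Then $T_{\Lambda_{0}}=0$. From now on, let $\Lambda$ be the smallest number of the form $2^{i}\Lambda_{0}$, $i\geq0$, with $\Fill(T_{\Lambda}-T)\leq aB$. It exists by~\eqref{Gain}, and $i\geq1$. Thus $\Fill(T_{\Lambda/2}-T)>aB$, and~\eqref{Gain} gives
\begin{equation}\label{LambdaRange}
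\Lambda_{0}\leq\Lambda\leq\frac{2m}{aB}\leq C\sqrt{m}.
\end{equation}
Put $\vartheta:=aB/\Fill(T_{\Lambda/2}-T)\in(0,1)$ and $S:=(1-\vartheta)T_{\Lambda}+\vartheta T_{\Lambda/2}$. Using~\eqref{Gain} once more,
\begin{equation}\label{SProps}
\Fill(S-T)\leq2aB,\qquad
(1-\vartheta)\M_{\psi}(T_{\Lambda})+\vartheta\,\M_{\psi}(T_{\Lambda/2})\leq\M_{\psi}(T)-\frac{a}{2}\Lambda B.
\end{equation}

\smallskip\noindent\textit{Step 3: Cutting into arcs.}
By \cite[4.2.25]{Fed}, $NT_{\Lambda}$ and $NT_{\Lambda/2}$ are sums of simple closed Lipschitz curves without cancellation. Let $\sigma$ be a subarc of one of these curves, running from $x$ to $y$; we allow the whole curve, with $x=y$. Replacing $\sigma$ by $\sigma':=\varrho_{*}[\![x,y]\!]$ produces a competitor in Step 2, so
\[
\M_{\psi}(\sigma)\leq\M_{\psi}(\sigma')+\Lambda\Fill(\sigma-\sigma')\leq C|x-y|+C\Lambda\diam(\sigma)\,\M(\sigma).
\]
Hence there is a small constant $c>0$ such that $\ell:=c/\Lambda$ satisfies $\ell\leq1$ and
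\begin{equation}\label{ChordArc}
\M(\sigma)\leq C|x-y|\qquad\text{whenever }\diam\sigma\leq2\ell.
\end{equation}
In particular, every curve has diameter greater than $2\ell$, and there are finitely many curves.

Give the curves the weights $(1-\vartheta)/N$ and $\vartheta/N$ respectively. By averaging over translations, we find a cubic grid of side $\ell$ whose planes meet the curves in finitely many points of total weight at most $Cm/\ell$. No curve lies in a single cube. Cutting at these points therefore gives
\begin{equation}\label{Arcs}
S=\sum_{j}w_{j}\sigma_{j},\qquad\sum_{j}w_{j}\leq\frac{Cm}{\ell},\qquad\sum_{j}w_{j}\M_{\psi}(\sigma_{j})\leq\M_{\psi}(T)-\frac a2\Lambda B,
\end{equation}
where each arc $\sigma_{j}$ lies in one closed cube and ends on its boundary. Applying~\eqref{ChordArc} between the first and last visit of $\sigma_{j}$ to a closed ball, we obtain $\Vert\sigma_{j}\Vert(B_{\rho})\leq C\rho$. In particular, $\M(\sigma_{j})\leq C\ell$.

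\smallskip\noindent\textit{Step 4: Sampling.}
Choose $N_{j}\in\{\lfloor w_{j}\rfloor,\lfloor w_{j}\rfloor+1\}$ independently with mean $w_{j}$. Then $\xi_{j}:=N_{j}-w_{j}$ satisfies~\eqref{Xi}, and $Z_{0}:=\sum_{j}N_{j}\sigma_{j}$ is an integral current in $K$. Let $w_{\square}$ be the total weight of the arcs in a cube $\square$. At most $C\ell^{-3}$ cubes meet $K$, and $\log(2+w_{\square})\leq C\log m$ by~\eqref{LambdaRange} and~\eqref{Arcs}. Summing Lemma~\ref{lm:Cube} over the cubes gives $Z_{0}-S=R+\partial Y$ with
\[
\Ex\bigl(\ell\,\M(R)+\M(Y)\bigr)\leq C\ell^{2}\sqrt{\log m}\sum_{\square}\sqrt{w_{\square}}
\leq C\ell^{2}\sqrt{\log m}\,\sqrt{\ell^{-3}\cdot m/\ell}=CB.
\]
Moreover, $\Ex|\sum_{j}\xi_{j}\M_{\psi}(\sigma_{j})|\leq C\ell\sqrt{m/\ell}\leq CB$. We can thus fix an outcome with
\begin{equation}\label{Outcome}
\ell\,\M(R)+\M(Y)\leq CB,\qquad\M_{\psi}(Z_{0})\leq\M_{\psi}(T)-\frac a2\Lambda B+CB.
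\end{equation}

\smallskip\noindent\textit{Step 5: Closing up.}
The boundary $\partial R=\partial Z_{0}$ is a finite sum of signed unit point masses. Joining them by a minimal matching gives an integral current $R'$ with $\partial R'=\partial R$, and $\M(R')\leq\M(R)$ by Kantorovich duality. By the deformation theorem \cite[4.2.9]{Fed}, there is a real polyhedral cycle $U_{1}$ on a grid of side $\ell$ with
\[
\M(U_{1})\leq C\M(R),\qquad\Fill(R'-R-U_{1})\leq C\ell\,\M(R).
\]
Write $U_{1}=\partial\sum_{F}\alpha_{F}F$, where $F$ runs through the at most $C\ell^{-3}$ oriented grid faces in a box containing $\supp U_{1}$. The integral cycle $U_{2}:=\partial\sum_{F}\lfloor\alpha_{F}\rfloor F$ satisfies
\[
\M(U_{2}-U_{1})\leq C\ell^{-2},\qquad\Fill(U_{2}-U_{1})\leq C\ell^{-1}.
\]
Define the integral cycle $Z:=Z_{0}+\varrho_{*}(U_{2}-R')$. We have $Z-S=\varrho_{*}(\partial Y+R-R'+U_{2})$, and $\ell^{-1}\leq CB$ by~\eqref{LambdaRange}. So~\eqref{Outcome} yields $\Fill(Z-S)\leq CB$ and
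\[
\M_{\psi}(Z)\leq\M_{\psi}(Z_{0})+C\bigl(\M(R)+\ell^{-2}\bigr)\leq\M_{\psi}(T)-\frac a2\Lambda B+C\Lambda B.
\]
Choosing $a$ larger than twice the last constant and recalling~\eqref{SProps} completes the proof.
\end{proof}

Applying this to the currents $nT^{b}$, one for each pair $\pm b$, gives the form that we shall use.

\begin{corollary}\label{cr:Round}
Let $2\leq n<\infty$ and let $\bs T\in\Disl_{\infty}$ satisfy $\Wc(\bs T)\leq A$. Then there is $\bs Q\in\Surf_{\infty}$ with
\[
\bs T+\partial\bs Q\in\Disl_{n},\qquad\Wc(\bs T+\partial\bs Q)=\Wc(\bs T),\qquad\Dc(\bs Q)\leq C_{A}\eps_{n}.
\]
\end{corollary}

\subsection{Rounding of Slip Surfaces}
Once its boundary is discrete, a surface can be rounded at almost no cost. This is essentially the decomposition of~\cite{HP}.

\begin{lemma}\label{lm:Surface}
Let $n\in\N$, let $\bs P\in\Surf_{\infty}$ satisfy $\partial\bs P\in\Disl_{n}$, and let $d\geq\Dc(\bs P)$. Then there is a system $\bs\theta$ of $\BV$ functions supported in $K$ with
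\[
\bs P+\partial\bs\theta\in\Surf_{n},\qquad\Dc(\bs P+\partial\bs\theta)=d,\qquad\Vert\bs\theta\Vert_{L^{1}}\leq C/n.
\]
\end{lemma}

\begin{proof}
By scaling, it is enough to consider $n=1$ and one component $P$. Write $P=R+\partial g$, where $R$ is an integral filling of $\partial P$ in $K$ and $g\in\BV(\R^{3})$ is supported in $K$. For almost every $s\in(0,1)$, the current $P_{s}:=R+\partial\lfloor g+s\rfloor$ is integral and supported in $K$. We claim that
\[
\int_{0}^{1}\M_{\phi}(P_{s})\dd s\leq\M_{\phi}(P).
\]
Let $\Sigma$ be an oriented rectifiable set carrying $R$, with multiplicity $k$. Outside $\Sigma$ the inequality follows from the coarea formula. On $\Sigma$, with the traces $g^{\pm}$ suitably labelled, $P$ has multiplicity $k+g^{+}-g^{-}$. For almost every point and $s$, the multiplicity of $P_{s}$ is $k+\lfloor g^{+}+s\rfloor-\lfloor g^{-}+s\rfloor$. As $s$ varies, this takes at most two consecutive integer values, and its mean is $k+g^{+}-g^{-}$. No cancellation occurs, which proves the claim.

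Fix $s$ with $\M_{\phi}(P_{s})\leq\M_{\phi}(P)$ and put $\theta:=\lfloor g+s\rfloor-g$, so that $|\theta|\leq1$. To raise the $\phi$-mass to a prescribed value, add the boundaries of many small congruent balls in $\Omega$ in general position. Their total volume can be made less than $1$.
\end{proof}

\section{Displacements, States, and Energetic Solutions}

\subsection{States and Correctors}
Let $p\in\mathcal{M}(K;\R^{3\times3})$ be a measure whose curl in $\R^{3}$ is a measure. By \cite[Proposition 4.9]{BRT}, there is a unique $\beta[p]\in L^{3/2}(\Omega;\R^{3\times3})$ with symmetric mean such that
\begin{equation}\label{Beta}
\curl\beta[p]=\curl p\quad\text{in }\Omega,\qquad\int_{\Omega}\mathbb{E}\beta[p]:\nabla\varphi\dd x=0\quad\text{for }\varphi\in W^{1,3}(\Omega;\R^{3}).
\end{equation}
It satisfies $\Vert\beta[p]\Vert_{L^{3/2}}\leq C\Vert\curl p\Vert$, where $\Vert\cdot\Vert$ is the total variation. The free distortion is $\mathrm{fr}[Du-p]:=Du-p\res\Omega+\beta[p]$. The \textbf{state space} $\Qc_{n}$ consists of all $(u,p,\bs T)$ with $u\in\BV(\Omega;\R^{3})$, $\bs T\in\Disl_{n}$ and
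\[
\int_{H}u\dd x=h_{0},\quad\mathrm{skew}\int\chi\dd Du=0,\quad\symfr[Du-p]\in L^{2},\quad\curl p=\frac12\sum_{b}b\otimes T^{b}.
\]
The \textbf{energy} of a state is
\[
\Ec(t,u,p,\bs T):=\frac12\int_{\Omega}\symfr[Du-p]:\mathbb{E}\symfr[Du-p]\dd x-\langle f(t),u\rangle+h(\Wc(\bs T)).
\]

Sweeping out $\bs P\in\Surf_{\infty}$ changes $\bs T$ by $\partial\bs P$ and changes $p$ by
\[
q(\bs P):=\frac12\sum_{b}b\otimes\star P^{b}.
\]
Let $\Pi$ be the projection along infinitesimal rigid motions onto the fields $z$ with $\int_{H}z\dd x=0$ and $\mathrm{skew}\int\chi\dd Dz=0$. It is bounded on $L^{1}$, because $\int\chi\dd Dz=-\int z\otimes\nabla\chi\dd x$. As in \cite[Lemma 4.12]{BRT}, we define the \textbf{corrector}
\[
v(\bs P):=\Pi z,\qquad\text{where}\quad Dz=q(\bs P)\res\Omega-\beta[q(\bs P)].
\]
It is linear in $\bs P$, and
\begin{equation}\label{CorrBV}
\Vert v(\bs P)\Vert_{\BV}\leq C\bigl(\Dc(\bs P)+\Wc(\partial\bs P)\bigr).
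\end{equation}
The map $u\mapsto u+v(\bs P)$ is a bijection from the displacements admissible for $(p,\bs T)$ to those admissible for $(p+q(\bs P),\bs T+\partial\bs P)$. It preserves the symmetric free distortion, so
\begin{multline}\label{Shift}
\Ec\bigl(t,u+v(\bs P),p+q(\bs P),\bs T+\partial\bs P\bigr)-\Ec(t,u,p,\bs T)\\
=h(\Wc(\bs T+\partial\bs P))-h(\Wc(\bs T))-\langle f(t),v(\bs P)\rangle.
\end{multline}

The next lemma is the source of the exponent $\gamma$.

\begin{lemma}\label{lm:Corr}
For $\bs P\in\Surf_{\infty}$ and every system $\bs\theta$ of $\BV$ functions supported in $K$,
\[
\Vert v(\bs P)\Vert_{L^{1}}\leq C\,\Dc(\bs P)^{\gamma}\bigl(\Dc(\bs P)+\Wc(\partial\bs P)\bigr)^{1-\gamma},\qquad
\Vert v(\partial\bs\theta)\Vert_{L^{1}}\leq C\Vert\bs\theta\Vert_{L^{1}}.
\]
\end{lemma}

\begin{proof}
The second estimate holds because $v(\partial\bs\theta)=\pm\frac12\Pi\sum_{b}b\,\theta^{b}$.

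For the first, write $q:=q(\bs P)$, $\beta:=\beta[q]$ and $Dz=q\res\Omega-\beta$. Take $g$ with $\Vert g\Vert_{L^{\infty}}\leq1$. Then $\Pi^{*}g$ is bounded and orthogonal to the rigid motions, so there is a $w\in W^{1,2}(\Omega;\R^{3})$ such that $\sigma:=\mathbb{E}\nabla w$ satisfies
\begin{equation}\label{Neumann}
\int_{\Omega}\sigma:\nabla\varphi\dd x=\int_{\Omega}g\cdot\Pi\varphi\dd x\qquad\text{for }\varphi\in W^{1,2}(\Omega;\R^{3}).
\end{equation}
We normalise $w$ to be orthogonal to the rigid motions. By the regularity theory for the traction problem (see \cite[Sections 6 and 9]{Shen}), $\nabla w$ is bounded uniformly in $g$ in every $L^{r}$ with $r<\infty$ if $\partial\Omega\in C^{1}$, and in $L^{\infty}$ if $\partial\Omega\in C^{1,\alpha}$. Thus $\int\sigma:\beta\dd x=0$ by~\eqref{Beta}.

If $\gamma=1$, then $\sigma$ is bounded and, by interior regularity, continuous in $\Omega$. Hence~\eqref{Neumann} extends to $\varphi\in\BV$ by strict approximation, and $\int g\cdot\Pi z\dd x=\int_{\Omega}\sigma:\mathrm{d}q\leq C\Vert q\Vert$.

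If $\gamma<1$, put $s:=3/(2+\gamma)\in(1,3/2)$ and $q':=\curl(-\Delta)^{-1}\curl q$ on $\R^{3}$. Cut the Biot--Savart kernel smoothly at radius $\rho$, and move the curl from $q$ onto the outer part of the kernel. Young's inequality gives
\[
\Vert q'\Vert_{L^{s}}\leq C\bigl(\rho^{\gamma}\Vert\curl q\Vert+\rho^{\gamma-1}\Vert q\Vert\bigr).
\]
Optimising in $\rho$, we get $\Vert q'\Vert_{L^{s}}\leq C\Vert q\Vert^{\gamma}(\Vert q\Vert+\Vert\curl q\Vert)^{1-\gamma}$. Since $q-q'$ is curl-free, we can write $z=z_{1}+z_{2}$ with $Dz_{1}=(q-q')\res\Omega$ and $\nabla z_{2}=q'-\beta\in L^{s}$. Poincar\'e's inequality gives $\Vert\Pi z_{1}\Vert_{L^{1}}\leq C(\Vert q\Vert+\Vert q'\Vert_{L^{s}})$. By density,~\eqref{Neumann} holds for $\varphi=z_{2}$, so $\int g\cdot\Pi z_{2}\dd x=\int_{\Omega}\sigma:q'\dd x\leq C\Vert q'\Vert_{L^{s}}$.

In both cases the estimate follows by taking the supremum over $g$.
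\end{proof}

\subsection{Energetic Solutions}
For $n\leq\infty$, the \textbf{stability defect} of $(u,p,\bs T)\in\Qc_{n}$ at time $t$ is
\[
\df_{n}(t,u,p,\bs T):=\sup\Bigl\{\Ec(t,u,p,\bs T)-\Ec\bigl(t,\hat u,p+q(\pb_{*}\widehat{\bs S}),\partial^{+}\widehat{\bs S}\bigr)-\Diss(\widehat{\bs S})\Bigr\}.
\]
The supremum runs over all $\widehat{\bs S}\in\Slip_{n}(\bs T)$ and all $\hat u$ for which the new state lies in $\Qc_{n}$. The following combines Definitions 5.1, 5.3 and 5.4 of~\cite{BRT}.

\begin{definition}\label{df:Solution}
Let $u\in L^{\infty}([0,\tau];\BV(\Omega;\R^{3}))$ be weakly$^{*}$ measurable, let $p$ have bounded variation with values in $\mathcal{M}(K;\R^{3\times3})$, and let $\bs S$ be an $n$-discrete slip trajectory system on $[0,\tau]$. We call $(u,p,\bs S)$ an \textbf{$n$-discrete energetic solution with errors $(\delta,\eta)$} and initial datum $(u_{0},p_{0},\bs T_{0})\in\Qc_{n}$ if $p(0)=p_{0}$, $\partial^{-}\bs S=\bs T_{0}$ and, for almost every $t$:
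\begin{enumerate}
\item[\textbf{(C)}] $(u(t),p(t),\bs S(t))\in\Qc_{n}$;
\item[\textbf{(S)}] $\df_{n}(t,u(t),p(t),\bs S(t))\leq\delta(t)$;
\item[\textbf{(E)}] $\bigl|\Ec(t,u(t),p(t),\bs S(t))-\Ec(0,u_{0},p_{0},\bs T_{0})+\Diss(\bs S;[0,t])+\int_{0}^{t}\langle\dot f,u\rangle\dd s\bigr|\leq\eta(t)$;
\item[\textbf{(P)}] $p(t)=p_{0}+q(\pb_{*}(\bs S\res[0,t]))$.
\end{enumerate}
For $n=\infty$ we speak of a \textbf{field} energetic solution. If no errors are mentioned, they are zero.
\end{definition}

\subsection{Reduction to Slip Surfaces}
The functional
\[
L_{t}(\bs P):=\Dc(\bs P)-\langle f(t),v(\bs P)\rangle
\]
is subadditive and positively $1$-homogeneous. Define
\begin{align*}
g_{t}(\bs T,\bs P)&:=h(\Wc(\bs T))-h(\Wc(\bs T+\partial\bs P))-L_{t}(\bs P),\\
G_{n}(t,\bs T)&:=\sup\{g_{t}(\bs T,\bs P):\bs P\in\Surf_{n}\},\\
e(t,u,p,\bs T)&:=\Ec(t,u,p,\bs T)-\inf\{\Ec(t,u',p,\bs T):(u',p,\bs T)\in\Qc_{\infty}\}.
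\end{align*}
Both $G_{n}$ and $e$ are non-negative.

\begin{lemma}\label{lm:Reduce}
For $n\leq\infty$ and $(u,p,\bs T)\in\Qc_{n}$, we have $\df_{n}(t,u,p,\bs T)=e(t,u,p,\bs T)+G_{n}(t,\bs T)$.
\end{lemma}

\begin{proof}
For $\widehat{\bs S}\in\Slip_{n}(\bs T)$, put $\bs P:=\pb_{*}\widehat{\bs S}\in\Surf_{n}$. Then $\partial^{+}\widehat{\bs S}=\bs T+\partial\bs P$, and the inequality $\df_{n}\leq e+G_{n}$ follows from~\eqref{Jensen} and~\eqref{Shift}.

Conversely, given $\bs P\in\Surf_{n}$, apply~\ref{F2} to
\[
[\![0,\tfrac12]\!]\times\bs T+\delta_{1/2}\times\bs P+[\![\tfrac12,1]\!]\times(\bs T+\partial\bs P).
\]
We obtain $\bs S_{j}\in\Slip_{n}(\bs T)$ with $\Diss(\bs S_{j})\to\Dc(\bs P)$, such that $\bs P_{j}:=\pb_{*}\bs S_{j}$ satisfies $\partial\bs P_{j}=\partial\bs P$ and $\bs P_{j}\wkto\bs P$. Write $\bs P_{j}-\bs P=\partial\bs\theta_{j}$. Then $\bs\theta_{j}\to0$ in $L^{1}$ by compactness in $\BV$, so $v(\bs P_{j})\to v(\bs P)$ in $L^{1}$. Testing with $\bs S_{j}$ and $\hat u=u'+v(\bs P_{j})$, and using~\eqref{Shift}, gives $\df_{n}\geq e+G_{n}$.
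\end{proof}

Stability itself supplies the a priori bounds that we need.

\begin{lemma}\label{lm:Apriori}
Let $n\leq\infty$ and $\bs T\in\Disl_{n}$, and suppose that $G_{n}(t,\bs T)\leq A$. Then $\Wc(\bs T)\leq C_{A}$. Moreover, $\Wc(\bs T+\partial\bs P)\leq C_{A}$ for every $\bs P\in\Surf_{\infty}$ with $g_{t}(\bs T,\bs P)\geq0$.
\end{lemma}

\begin{proof}
Choose $\bs R\in\Surf_{n}$ with $\partial\bs R=-\bs T$ and $\Dc(\bs R)\leq C\Wc(\bs T)$. By~\eqref{CorrBV}, the inequality $g_{t}(\bs T,\bs R)\leq A$ implies $h(\Wc(\bs T))\leq h(0)+C\Wc(\bs T)+A$. The first claim follows, since $h$ is superlinear.

Next, let $\bs P\in\Surf_{\infty}$ be closed and take $k\in\N$. There is a closed $\bs P'\in\Surf_{n}$ with $L_{t}(\bs P')\leq kL_{t}(\bs P)+C$: take $\bs P'=k\bs P$ if $n=\infty$, and otherwise apply Lemmas~\ref{lm:Surface} and~\ref{lm:Corr} to $k\bs P$. Since $L_{t}(\bs P')\geq-A$, letting $k\to\infty$ gives $L_{t}(\bs P)\geq0$.

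For general $\bs P$, choose $\bs R$ with $\partial\bs R=-\partial\bs P$ and $\Dc(\bs R)\leq C\Wc(\partial\bs P)$. Then
\[
0\leq L_{t}(\bs P+\bs R)\leq L_{t}(\bs P)+C\Wc(\partial\bs P).
\]
If $g_{t}(\bs T,\bs P)\geq0$, then $W:=\Wc(\bs T+\partial\bs P)$ therefore satisfies $h(W)\leq C_{A}+CW$, and so $W\leq C_{A}$.
\end{proof}

\section{Statements of Results}

Recall that $\eps_{n}=\sqrt{\log n/n}$ and that $\gamma$ is as in~\eqref{Gamma}. Our main result compares the two notions of stability.

\begin{theorem}\label{tm:Rate}
Let $2\leq n<\infty$, $t\in[0,\tau]$ and $(u,p,\bs T)\in\Qc_{n}$. If $\df_{n}(t,u,p,\bs T)\leq A$, then
\[
\df_{n}(t,u,p,\bs T)\leq\df_{\infty}(t,u,p,\bs T)\leq\df_{n}(t,u,p,\bs T)+C_{A}\eps_{n}^{\gamma}.
\]
In particular, every $n$-discrete energetic solution with errors $(\delta,\eta)$, where $\delta\leq A$, is a field energetic solution with errors $(\delta+C_{A}\eps_{n}^{\gamma},\eta)$.
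\end{theorem}

The following statement is \cite[Theorem 6.2]{BRT} in the special case where $n(j)$ is strictly increasing and every positive integer divides infinitely many $n(j)$.

\begin{corollary}\label{cr:Limit}
Let $n(j)\to\infty$ be any sequence in $\N$. Let $(u_{j},p_{j},\bs S_{j})$ be $n(j)$-discrete energetic solutions with errors $(\delta_{j},\eta_{j})$ and initial data $(u_{0}^{j},p_{0}^{j},\bs T_{0}^{j})$. Let $(u_{0},p_{0},\bs T_{0})\in\Qc_{\infty}$ satisfy $\df_{\infty}(0,u_{0},p_{0},\bs T_{0})=0$, and let $(u,p,\bs S)$ belong to the classes of Definition~\ref{df:Solution} with $n=\infty$. Suppose that the following hold, for all $t$ outside a null set:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\delta_{j}(t)\to0$ and $\eta_{j}(t)\to0$;
\item $p_{0}^{j}\wkto p_{0}$, $p_{j}(0)\wkto p(0)$, $\bs T_{0}^{j}\wkto\bs T_{0}$ and $\Ec(0,u_{0}^{j},p_{0}^{j},\bs T_{0}^{j})\to\Ec(0,u_{0},p_{0},\bs T_{0})$;
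\item $\bs S$ has no mass at time $t$, $\bs S_{j}(t)\wkto\bs S(t)$ and, for $I=[0,t]$ and $I=[0,\tau]$, $\bs S_{j}\res I\wkto\bs S\res I$ and $\Diss(\bs S;I)\leq\liminf_{j}\Diss(\bs S_{j};I)$;
\item $u_{j}(t)\wkto u(t)$ and $p_{j}(t)\wkto p(t)$;
\item $\Var(p_{j})$, $\Diss(\bs S_{j})$, $\Vert u_{j}(t)\Vert_{\BV}$, $\Vert\symfr[Du_{j}(t)-p_{j}(t)]\Vert_{L^{2}}$ and $\Wc(\bs S_{j}(t))$ are bounded uniformly in $j$ and $t$.
\end{enumerate}
Then $(u,p,\bs S)$ is a field energetic solution with initial datum $(u_{0},p_{0},\bs T_{0})$.
\end{corollary}

The power of $n$ in Theorem~\ref{tm:Rate} cannot be improved.

\begin{theorem}\label{tm:Sharp}
There are $c>0$ and data satisfying A1 and A2, with $\Omega$ a ball, $\mathcal{B}=\{\pm b\}$ and $f=0$, with the following property. For every sufficiently large $n\in\N$, there is a time-independent $n$-discrete energetic solution whose state satisfies $\df_{\infty}\geq cn^{-1/2}$.
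\end{theorem}

For these data $\gamma=1$ is allowed. The largest field defect of an $n$-discrete stable state thus lies between $cn^{-1/2}$ and $C\sqrt{\log n/n}$.

Our last result is a quantitative form of \cite[Theorem 6.4]{BRT}, valid for every $n$.

\begin{theorem}\label{tm:Recovery}
Let $(u,p,\bs S)$ be a field energetic solution with initial datum $(u_{0},p_{0},\bs T_{0})$, and put $A:=\Diss(\bs S)+\Wc(\partial^{-}\bs S)+\Wc(\partial^{+}\bs S)$. For every $2\leq n<\infty$ there is an $n$-discrete energetic solution $(u_{n},p_{n},\bs S_{n})$ with constant errors $\delta=\eta=C_{A}\eps_{n}^{\gamma/2}$ and the following properties:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item Its initial datum has the same core energy $\Wc$ and the same symmetric free distortion as $(u_{0},p_{0},\bs T_{0})$, and
\[
\Vert p_{0}^{n}-p_{0}\Vert+\Fill(\bs T_{0}^{n}-\bs T_{0})\leq C_{A}\eps_{n},\qquad\Vert u_{0}^{n}-u_{0}\Vert_{L^{1}}\leq C_{A}\eps_{n}^{\gamma}.
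\]
\item For almost every $t$, the two symmetric free distortions agree, and
\begin{align*}
\Fill(\bs S_{n}(t)-\bs S(t))+\Vert p_{n}(t)-p(t)\Vert_{C^{1}(K)^{*}}&\leq C_{A}\eps_{n}^{1/2},\\
|\Diss(\bs S_{n};[0,t])-\Diss(\bs S;[0,t])|&\leq C_{A}\eps_{n}^{1/2},\\
\Vert u_{n}(t)-u(t)\Vert_{L^{1}}+|h(\Wc(\bs S_{n}(t)))-h(\Wc(\bs S(t)))|&\leq C_{A}\eps_{n}^{\gamma/2},\\
\Vert u_{n}(t)-u(t)\Vert_{\BV}+\Wc(\bs S_{n}(t))+\Var(p_{n})&\leq C_{A}.
\end{align*}
\item As $n\to\infty$, $\bs S_{n}\wkto\bs S$ and $\Diss(\bs S_{n})\to\Diss(\bs S)$.
\end{enumerate}
\end{theorem}

If $h$ is strictly increasing, then (ii) also gives $\Wc(\bs S_{n}(t))\to\Wc(\bs S(t))$, uniformly outside a null set.

\section{Homogenisation and Recovery}

\subsection{Proof of Theorem~\ref{tm:Rate}}
By Lemma~\ref{lm:Reduce}, it suffices to show that $G_{\infty}(t,\bs T)\leq G_{n}(t,\bs T)+C_{A}\eps_{n}^{\gamma}$. Take $\bs P\in\Surf_{\infty}$ with $g_{t}(\bs T,\bs P)\geq0$. Lemma~\ref{lm:Apriori} gives $\Wc(\bs T+\partial\bs P)\leq C_{A}$. So Corollary~\ref{cr:Round} provides $\bs Q$ with $\Dc(\bs Q)\leq C_{A}\eps_{n}$ such that $\bs T+\partial(\bs P+\bs Q)$ is $n$-discrete and has the same core energy as $\bs T+\partial\bs P$. In particular, $\Wc(\partial\bs Q)\leq C_{A}$ and $\partial(\bs P+\bs Q)\in\Disl_{n}$.

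By Lemma~\ref{lm:Surface}, there is $\bs P'=\bs P+\bs Q+\partial\bs\theta\in\Surf_{n}$ with $\Dc(\bs P')=\Dc(\bs P+\bs Q)$ and $\Vert\bs\theta\Vert_{L^{1}}\leq C/n$. The hardening terms of $\bs P$ and $\bs P'$ coincide. Hence, by Lemma~\ref{lm:Corr},
\[
g_{t}(\bs T,\bs P)-g_{t}(\bs T,\bs P')\leq\Dc(\bs Q)+C\Vert v(\bs Q)\Vert_{L^{1}}+C\Vert v(\partial\bs\theta)\Vert_{L^{1}}\leq C_{A}\eps_{n}^{\gamma}.
\]
Taking the supremum over $\bs P$ proves the estimate. The statement on solutions follows because (C), (E) and (P) for finite $n$ imply the same conditions for $n=\infty$.\qed

\subsection{Proof of Corollary~\ref{cr:Limit}}
We may assume that $n(j)\geq2$. The sequence $N(j):=j!\,n(1)\cdots n(j)$ is strictly increasing and has the divisibility property required in~\cite{BRT}. Since $n(j)$ divides $N(j)$, the triple $(u_{j},p_{j},\bs S_{j})$ is $N(j)$-discrete. Its $N(j)$-discrete defect is at most
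\[
\tilde\delta_{j}(t):=\df_{\infty}(t,u_{j}(t),p_{j}(t),\bs S_{j}(t)).
\]
By Theorem~\ref{tm:Rate}, for almost every $t$ these numbers are finite and tend to zero. We may therefore apply \cite[Theorem 6.2]{BRT} with the sequence $N(j)$ and the errors $(\tilde\delta_{j},\eta_{j})$.\qed

\subsection{Proof of Theorem~\ref{tm:Recovery}}
Put $\bs P(t):=\pb_{*}(\bs S\res[0,t])$. Call $t\in(0,\tau)$ \emph{good} if the conditions of Definition~\ref{df:Solution} hold at $t$, $\bs S$ has no mass at time $t$, and $\bs S(t)=\bs T_{0}+\partial\bs P(t)$. Almost every time is good. At good times $e=G_{\infty}=0$, and so $\Wc(\bs S(t))\leq C$ by Lemma~\ref{lm:Apriori}.

\smallskip\noindent\textit{Construction.}
Let $\Delta:=\eps_{n}^{1/2}$. Choose $0=s_{0}<\dots<s_{N}=\tau$ with $N\leq C_{A}/\Delta$ such that the monotone function $\Diss(\bs S;[0,\cdot\,])$ oscillates by at most $\Delta$ on each open interval $I_{k}:=(s_{k-1},s_{k})$. Pick good times $t_{k}\in I_{k}$, and set
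\[
\bs P_{0}:=0,\qquad\bs P_{k}:=\bs P(t_{k})\quad(1\leq k\leq N),\qquad\bs P_{N+1}:=\pb_{*}\bs S.
\]
Let $d_{0},\dots,d_{N}$ be the dissipations of $\bs S$ on $[0,t_{1}],(t_{1},t_{2}],\dots,(t_{N},\tau]$. By~\eqref{Jensen}, $\Dc(\bs P_{k+1}-\bs P_{k})\leq d_{k}$.

Corollary~\ref{cr:Round} gives $\bs Q_{k}$ with $\Dc(\bs Q_{k})\leq C_{A}\eps_{n}$ such that $\bs Z_{k}:=\bs T_{0}+\partial(\bs P_{k}+\bs Q_{k})$ lies in $\Disl_{n}$ and has the same core energy as $\bs T_{0}+\partial\bs P_{k}$. Lemma~\ref{lm:Surface} then gives
\[
\bs R_{k}=\bs P_{k+1}-\bs P_{k}+\bs Q_{k+1}-\bs Q_{k}+\partial\bs\theta_{k}\in\Surf_{n}
\]
with $\Dc(\bs R_{k})=d_{k}+2C_{A}\eps_{n}$ and $\Vert\bs\theta_{k}\Vert_{L^{1}}\leq C/n$. As $\partial\bs R_{k}=\bs Z_{k+1}-\bs Z_{k}$,
\[
\bs S_{n}:=\sum_{k=1}^{N}[\![s_{k-1},s_{k}]\!]\times\bs Z_{k}+\sum_{k=0}^{N}\delta_{s_{k}}\times\bs R_{k}
\]
is an $n$-discrete slip trajectory system with $\partial^{-}\bs S_{n}=\bs Z_{0}$. We take the initial datum $(u_{0}+v(\bs Q_{0}),p_{0}+q(\bs Q_{0}),\bs Z_{0})$, for which (i) follows from Lemma~\ref{lm:Corr}. For $t>0$ we define $p_{n}(t)$ by (P).

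For good $t\in I_{k}$, put $\bs X(t):=\bs P_{k}-\bs P(t)+\bs Q_{k}$ and $\bs\Theta_{k}:=\bs\theta_{0}+\dots+\bs\theta_{k-1}$. Then
\begin{equation}\label{XEst}
\Dc(\bs X(t))\leq C_{A}\Delta,\qquad\Wc(\partial\bs X(t))\leq C,\qquad\Vert\bs\Theta_{k}\Vert_{L^{1}}\leq CN/n\leq C_{A}\Delta.
\end{equation}
Moreover, $\bs S_{n}(t)=\bs S(t)+\partial\bs X(t)$ and $p_{n}(t)=p(t)+q(\bs X(t)+\partial\bs\Theta_{k})$. We define
\[
u_{n}(t):=u(t)+v(\bs X(t)+\partial\bs\Theta_{k}).
\]
This gives (C) and preserves the symmetric free distortion. By Lemma~\ref{lm:Corr}, $t\mapsto v(\bs P(t))$ is continuous in $L^{1}$ on the set of good times. It is also bounded in $\BV$, so $u_{n}$ is weakly$^{*}$ measurable.

\smallskip\noindent\textit{Estimates.}
For good $t\in I_{k}$,
\[
\Diss(\bs S_{n};[0,t])=\Diss(\bs S;[0,t_{k}])+2kC_{A}\eps_{n},
\]
and this differs from $\Diss(\bs S;[0,t])$ by at most $C_{A}\Delta$. The same holds for the total dissipations. Next, test stability at $t$ with $\bs P_{k}-\bs P(t)$, and at $t_{k}$ with $\bs P(t)-\bs P_{k}$. Since $\Wc(\bs Z_{k})=\Wc(\bs S(t_{k}))$, Lemma~\ref{lm:Corr} yields
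\begin{equation}\label{HEst}
|h(\Wc(\bs Z_{k}))-h(\Wc(\bs S(t)))|\leq C_{A}\Delta^{\gamma}.
\end{equation}
The remaining estimates in (ii) follow from~\eqref{XEst}, Lemma~\ref{lm:Corr}, \eqref{CorrBV} and the bound $\sum_{k}\Dc(\bs R_{k})\leq C_{A}$.

\smallskip\noindent\textit{Energy balance and stability.}
By~\eqref{Shift}, (i) and (ii), each term in (E) differs from the corresponding term for $(u,p,\bs S)$ by at most $C_{A}\Delta^{\gamma}$. This proves (E). By~\eqref{Shift}, the quantity $e$ vanishes for the new state. For $\bs P\in\Surf_{\infty}$, the subadditivity of $L_{t}$ gives
\[
g_{t}(\bs Z_{k},\bs P)\leq g_{t}(\bs S(t),\bs X(t)+\bs P)+L_{t}(\bs X(t))+h(\Wc(\bs Z_{k}))-h(\Wc(\bs S(t))).
\]
The first term on the right is non-positive, and the rest is at most $C_{A}\Delta^{\gamma}$ by~\eqref{XEst} and~\eqref{HEst}. Now (S) follows from Lemma~\ref{lm:Reduce}.

\smallskip\noindent\textit{Convergence in space-time.}
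Write a test form as $\omega=\mathrm{d}t\wedge\omega_{1}(t)+\omega_{2}(t)$, with spatial forms $\omega_{1}$ and $\omega_{2}$. Slicing and Fubini's theorem give
\[
\bs S(\omega)=\int_{0}^{\tau}\bs S(t)(\omega_{1}(t))\dd t+(\pb_{*}\bs S)(\omega_{2}(\tau))-\int_{0}^{\tau}\bs P(t)(\partial_{t}\omega_{2}(t))\dd t,
\]
and likewise for $\bs S_{n}$. For good $t\in I_{k}$ we have $\pb_{*}(\bs S_{n}\res[0,t])-\bs P(t)=\bs X(t)-\bs Q_{0}+\partial\bs\Theta_{k}$, and
\[
\pb_{*}\bs S_{n}-\pb_{*}\bs S=\bs Q_{N+1}-\bs Q_{0}+\partial(\bs\theta_{0}+\dots+\bs\theta_{N}).
\]
By~\eqref{XEst}, each of the three terms converges, which proves (iii).\qed

\section{Optimality of the Exponent}

We construct a thin tube containing two dislocation lines. No integral slip lowers their energy by more than it dissipates, but a slip of multiplicity $1/2$ does, by an amount proportional to the width of the tube. About $n$ tubes of width comparable to $n^{-1/2}$ fit side by side.

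\subsection{A Planar Configuration}
Let $\lambda:=7/4$. For $r>0$, consider the points
\[
a_{1}=r(0,4),\quad a_{2}=r(4,2),\quad z_{1}=r(0,0),\quad z_{2}=r(3,3),\quad c_{1}=r(4,0),\quad c_{2}=r(2,4)
\]
in the square $D:=(-48r,52r)^{2}$. Put $\mathsf{A}:=\delta_{a_{1}}+\delta_{a_{2}}$, and define $\mathsf{Z}$ and $\mathsf{C}$ from the $z_{i}$ and $c_{i}$ in the same way.

For a measure $\mu$ on $D$ and $i\in\{1,\infty\}$, let $N_{i}(\mu)$ be the supremum of $\int g\dd\mu$ over all $g\in C_{c}^{1}(D)$ that are $1$-Lipschitz for the norm $|\cdot|_{i}$. Then $N_{1}\leq2N_{\infty}$. Suppose that $\mu^{+}$ and $\mu^{-}$ are finite sums of unit point masses. By Kantorovich duality and the integrality of the assignment problem, $N_{i}(\mu^{+}-\mu^{-})$ is the least $|\cdot|_{i}$-length of a matching between their atoms, where unmatched atoms are joined to $\partial D$. For instance, $N_{1}(\mathsf{C}-\mathsf{A})=4r$.

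\begin{lemma}\label{lm:Planar}
If $\nu$ is a finite sum of positive unit point masses in $D$, then
\[
N_{1}(\mathsf{A}-\nu)+N_{1}(\nu-\mathsf{C})+\lambda N_{\infty}(\nu-\mathsf{Z})\geq12r.
\]
\end{lemma}

\begin{proof}
Suppose that the sum is smaller. In each of the three optimal matchings, two atoms of $\nu$ lie within $12r$ of $[0,4r]^{2}$ and are matched to the two given points. All other atoms lie within $12r$ of $\partial D$. Hence the same two atoms occur in all three matchings. The sum is therefore at least a sum of two expressions
\[
|a-x|_{1}+|x-c|_{1}+\lambda|x-z|_{\infty},
\]
in which each $a_{i}$, $c_{i}$ and $z_{i}$ appears once.

Let $[a,c]$ be the axis-parallel rectangle spanned by $a$ and $c$. We have $|a-x|_{1}+|x-c|_{1}=|a-c|_{1}+2\dist_{1}(x,[a,c])$ and $\lambda\leq2$. So each expression is at least
\[
|a-c|_{1}+\lambda\dist_{\infty}(z,[a,c]).
\]
If $a_{1}$ is paired with $c_{1}$, the total is at least $8r+4r$. Otherwise the two rectangles are $r([0,2]\times\{4\})$ and $r(\{4\}\times[0,2])$. Each is at distance $4r$ from $z_{1}$ and at distance $r$ from $z_{2}$. The total is then at least $4r+5\lambda r>12r$. Both cases give a contradiction.
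\end{proof}

In contrast, consider the four quadruples
\begin{equation}\label{Half}
(a,x,c;z)=(a_{1},z_{1},c_{1};z_{1}),\quad(a_{1},c_{2},c_{2};z_{2}),\quad(a_{2},a_{2},c_{1};z_{2}),\quad(a_{2},r(2,2),c_{2};z_{1}).
\end{equation}
Each $a_{i}$, $c_{i}$ and $z_{i}$ occurs twice in its own position. The values of $|a-x|_{1}+|x-c|_{1}$ are $8r,2r,2r,4r$, and those of $|x-z|_{\infty}$ are $0,r,r,2r$. With weights $1/2$, the total cost is $8r+2\lambda r=12r-r/2$.

\subsection{Proof of Theorem~\ref{tm:Sharp}}
Take $\Omega:=B(0,20)$, $\mathcal{B}=\{\pm b\}$, $f=0$ and
\[
\psi(\xi):=|\xi|_{1},\qquad\phi(\xi):=|\star\xi|_{\infty},\qquad h(s):=s+(s-300)_{+}^{2}.
\]
The remaining data are arbitrary.

\smallskip\noindent\textit{The dislocations.}
Let $k:=\lfloor\sqrt n\rfloor$ and $r:=1/(100k)$. Tile $(13,14)\times(0,1)$ by $k^{2}$ translates of $D$, each carrying a translate of the six points. In each tube $D\times(-13,13)$, place two upward oriented lines which are vertical and pass through
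\[
\mathsf{A}\ \text{ for }x_{3}<0,\qquad\mathsf{Z}\ \text{ for }0<x_{3}<\lambda,\qquad\mathsf{C}\ \text{ for }\lambda<x_{3}<6,\qquad\mathsf{A}\ \text{ for }x_{3}>6.
\]
Join the pieces by the horizontal segments $a_{i}\to z_{i}$ at height $0$, $z_{i}\to c_{i}$ at height $\lambda$, and $c_{1}\to a_{2}$, $c_{2}\to a_{1}$ at height $6$. Their $\psi$-lengths add up to $6r+6r+4r=16r$. From each of the two top endpoints, continue in direction $-e_{1}$ to the plane $x_{1}=-13$, then down to height $-13$, and then in direction $e_{1}$ to the bottom endpoint below it. The sum over all tubes is an integral cycle $T$ in $\Omega$ with $\M_{\psi}(T)\leq300k^{2}\leq300n$.

\smallskip\noindent\textit{Integral slips do not gain.}
We claim that, for every integral $2$-current $P$ in $K$ and $T':=T+\partial P$,
\begin{equation}\label{IntStable}
\M_{\psi}(T')+\M_{\phi}(P)\geq\M_{\psi}(T).
\end{equation}
Choose a smooth odd function $\zeta$ with $\zeta=0$ on $[0,10]$, $\zeta=1$ on $[13,\infty)$ and $0\leq\zeta'\leq1/2$. The form
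\[
\omega:=\zeta(x_{1})\dd x_{3}-\zeta(x_{3})\dd x_{1}
\]
satisfies $|\omega|\leq\psi$ and $|\mathrm{d}\omega|\leq\phi$ pointwise, as functions of the orientation. It calibrates every segment of $T$ except the short horizontal ones, on which it vanishes. Thus $\M_{\psi}(T)-T(\omega)=16rk^{2}$. Since $T'(\omega)=T(\omega)+P(\mathrm{d}\omega)$, the claim is equivalent to
\[
\bigl(\M_{\psi}(T')-T'(\omega)\bigr)+\bigl(\M_{\phi}(P)+P(\mathrm{d}\omega)\bigr)\geq16rk^{2}.
\]
Both brackets are integrals of non-negative functions. It therefore suffices to show that the contribution $I$ of each set $U:=D\times(-10,10)$ is at least $16r$.

On $U$ we have $\omega=\mathrm{d}x_{3}$, so the first integrand is $|\xi_{1}|+|\xi_{2}|+2\xi_{3}^{-}$ with $\xi=\vec T'$, and the second is $\phi(\vec P)$. Let $\nu_{s}$ and $\nu_{s}^{0}$ be the slices of $T'$ and $T$ at height $s$, restricted to $D$. For almost every $s$, these are finite sums of signed unit point masses. Up to sign, their difference is the boundary in $D$ of the slice of $P$. Put $V:=\int_{U}(|\xi_{1}|+|\xi_{2}|)\dd\Vert T'\Vert$. The coarea formula gives
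\begin{equation}\label{TubeCoarea}
I\geq V+\int_{-10}^{10}\bigl(2\nu_{s}^{-}(D)+N_{\infty}(\nu_{s}-\nu_{s}^{0})\bigr)\dd s.
\end{equation}

Since $T'$ is a cycle, $N_{1}(\nu_{s'}-\nu_{s})$ is at most the part of $V$ between the heights $s$ and $s'$. Hence, for almost all $s_{0}\in(-10,0)$, $s\in(0,\lambda)$, $s_{1}\in(\lambda,6)$ and $s_{2}\in(6,10)$,
\begin{align*}
V&\geq N_{1}(\nu_{s_{0}}-\nu_{s})+N_{1}(\nu_{s}-\nu_{s_{1}})+N_{1}(\nu_{s_{1}}-\nu_{s_{2}})\\
&\geq N_{1}(\mathsf{A}-\nu_{s})+N_{1}(\nu_{s}-\mathsf{C})+4r\\
&\qquad-2N_{\infty}(\nu_{s_{0}}-\mathsf{A})-4N_{\infty}(\nu_{s_{1}}-\mathsf{C})-2N_{\infty}(\nu_{s_{2}}-\mathsf{A}).
\end{align*}
Average over the four variables. The intervals for $s_{0}$, $s_{1}$ and $s_{2}$ have length at least $4$, so the negative terms are absorbed by the integral in~\eqref{TubeCoarea}. We are left with
\[
I\geq4r+\frac1\lambda\int_{0}^{\lambda}\bigl(N_{1}(\mathsf{A}-\nu_{s})+N_{1}(\nu_{s}-\mathsf{C})+\lambda N_{\infty}(\nu_{s}-\mathsf{Z})+2\lambda\nu_{s}^{-}(D)\bigr)\dd s.
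\]
If $\nu_{s}\geq0$, the integrand is at least $12r$ by Lemma~\ref{lm:Planar}. Otherwise it is at least $2\lambda\geq12r$. This proves~\eqref{IntStable}.

\smallskip\noindent\textit{A half-integral slip gains.}
In each tube, replace the part of $T$ between the heights $0$ and $\lambda$, including the horizontal segments at those heights, by the four paths
\[
(a,0)\to(x,0)\to(x,\lambda)\to(c,\lambda)
\]
given by~\eqref{Half}, each with multiplicity $1/2$. The result $T'$ is a cycle, and $\M_{\psi}(T')\leq\M_{\psi}(T)-4rk^{2}$.

The vertical rectangles of height $\lambda$ over the segments from $z$ to $x$, taken with multiplicity $1/2$, have $\phi$-mass at most $2\lambda r$ per tube. With suitable orientations, their boundary differs from $T'-T$ by horizontal cycles at heights $0$ and $\lambda$. In each tube these cycles have diameter and mass $O(r)$, and hence fillings of area $O(r^{2})$. So $T'=T+\partial P$ with $\M_{\phi}(P)\leq(2\lambda r+Cr^{2})k^{2}$. For large $n$, it follows that
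\begin{equation}\label{RealGain}
\frac1n\bigl(\M_{\psi}(T)-\M_{\psi}(T')-\M_{\phi}(P)\bigr)\geq\frac{k^{2}}{n}\Bigl(\frac r2-Cr^{2}\Bigr)\geq cn^{-1/2}.
\end{equation}

\smallskip\noindent\textit{Conclusion.}
Put $T^{\pm b}:=\pm T/n$ and choose $\bs P_{0}\in\Surf_{n}$ with $\partial\bs P_{0}=\bs T$. Let $p:=q(\bs P_{0})$, and let $u$ be $v(\bs P_{0})$ plus the constant that makes $\int_{H}u\dd x=h_{0}$. Then $(u,p,\bs T)\in\Qc_{n}$ has zero symmetric free distortion, so $e=0$. We have $h(s)\geq s$, with equality for $s\leq300$. Thus~\eqref{IntStable} gives $G_{n}=0$, and~\eqref{RealGain} gives $G_{\infty}\geq cn^{-1/2}$. By Lemma~\ref{lm:Reduce}, $(u,p,[\![0,\tau]\!]\times\bs T)$ is an $n$-discrete energetic solution with $\df_{\infty}\geq cn^{-1/2}$ at all times.\qed

\end{document}
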